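\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\nf}{\bar\rho}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Rec}{\mathrm{Rec}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp limit theorems for topological signatures of a single time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological signature of a noisy, reparametrised periodic signal is a normalized functional of its persistence diagram. Its average over windows of a fixed length is known to be asymptotically Gaussian under exponential mixing. We prove a functional central limit theorem for windows of any length, up to the whole signal, and we validate the block bootstrap. Our assumption is the $\beta$-mixing form of the condition of Doukhan, Massart and Rio, and we show that it cannot be weakened. The main step is a variance inequality for arbitrary measurable linear functionals of the diagram.
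\end{abstract}

\section{Introduction}
Our object of study is a time series
\begin{equation}\label{eq:model}
S_n=\phi(\gamma_n)+W_n,
\end{equation}
in which a continuous $1$-periodic function $\phi$ is read at unknown increasing phases $\gamma_n$ and corrupted by a noise $W$. Reise, Michel and Chazal~\cite{rmc} proposed to describe such a signal by a normalized functional $\nf$ of the persistence diagram of its sublevel sets, for instance the silhouette of~\cite{chazal}. We ask how precisely this signature is determined by one observation of length $N$.

The main theorem of~\cite[Theorem 3.2]{rmc} concerns the average of $\nf$ over sliding windows of a \emph{fixed} length $M$. For exponentially $\beta$-mixing noise, it gives a functional central limit theorem. Through~\cite{buhlmann}, it also validates the block bootstrap for block lengths $O(N^{1/2-\delta})$. The quantity being estimated depends on $M$, for which no choice is prescribed. The authors leave open the behaviour of $\nf$ on the whole noisy signal, and they locate the obstacle in the effect of cutting the time axis on the diagram. They also suggest that polynomial mixing should suffice.

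For the diagram of a whole stationary sequence, the closest work is~\cite{thomas}. It proves a strong law for a large class of test functions. It also proves a central limit theorem for step functions, under a $\rho$-mixing condition and an assumption on partial maxima. That theorem does not cover the weights used in signatures. For independent variables, related limit theorems are known for additive functionals of binary search trees~\cite{hj}. Persistent Betti numbers of point clouds sampled from dependent data are studied in~\cite{krebs}.

The natural benchmark is the theory of ordinary partial sums. There, the central limit theorem holds under a condition of~\cite{dmr94} which balances the mixing rate against the tail, and which is essentially optimal~\cite{dmr94,bradley}. A diagram is harder to handle than a sum, because the fate of a local minimum depends on the path up to the nearest lower values. Even for independent variables, these lie more than $s$ steps away with probability of order $1/s$, which is not summable. We show that the same condition nevertheless suffices.

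\subsection*{Contributions and outline}
Section~\ref{sec:sign} treats linear functionals of the diagram, Section~\ref{sec:inference} the estimation of signatures, and Section~\ref{sec:ph} the tools from persistence. The technical proofs are in the appendices. We obtain three results.
\begin{enumerate}
\item Under the Doukhan--Massart--Rio condition, \emph{every} measurable linear functional of the diagram has variance $O(N)$ and is asymptotically Gaussian (Theorem~\ref{thm:linear}).
\item The empirical signature satisfies a functional central limit theorem for windows of any length. For the whole signal, it is centered at a limit which involves no window. The bootstrap works for block lengths up to $o(N)$ (Theorem~\ref{thm:main}).
\item For every mixing rate and every tail with a finite $p$-th moment which violate the condition, there is a signal whose signature does not concentrate at rate $\sqrt N$ (Theorem~\ref{thm:sharp}).
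\end{enumerate}

\section{Signatures of long signals and their properties}\label{sec:sign}

\subsection{Normalized functionals}
Let $(S_n)_{n\in\Z}$ be a strictly stationary real sequence. For a finite interval $I\subset\Z$, let $D(S_I)$ be the sublevel set diagram of the piecewise linear interpolation of $(S_i)_{i\in I}$. As in~\cite{rmc}, the oldest component dies at the maximum. For a Borel function $g$ which vanishes on the diagonal, set
\[
G_I(g)=\sum_{(b,d)\in D(S_I)}g(b,d),\qquad G_n(g)=G_{[1,n]}(g).
\]
Fix $p\geq1$ and $\epsilon\geq0$, and let $w(b,d)=(d-b-\epsilon)_+^p$. Let $\T$ be a compact cube of any dimension. A \emph{kernel} is a family of functions $\kappa_x:\T\to\R$, Borel in $x=(b,d)$, which is bounded in the H\"older space $C^\alpha(\T)$ for some $\alpha\in(0,1]$. The kernels of~\cite{rmc} are of this kind, with $\alpha=1$. We do not require continuity in $x$. The normalized functional is
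\[
\nf(S_I)=G_I(w\kappa)/G_I(w)\in C(\T),
\]
with $\nf(S_I)=0$ if $G_I(w)=0$.

\subsection{Linear functionals of a mixing sequence}
For $k\geq1$, let $\beta(k)$ be the total variation distance between the joint law of $(S_i)_{i\leq0}$ and $(S_i)_{i\geq k}$ and the product of their laws. Set $\beta(0)=1$ and $\bar\beta=\sum_{k\geq0}\beta(k)$. The quantile function of a variable $X$ is $Q_X(u)=\inf\{x\geq0: P(|X|>x)\leq u\}$. A Borel function $h\geq0$ is an \emph{envelope} of $g$ if $|g(b,d)|\leq\max(h(b),h(d))$. We define
\[
\Lambda(h)=\sum_{k\geq0}\int_0^{\beta(k)}Q_{h(S_0)}(u)^2\,du .
\]

\begin{theorem}[Linear functionals]\label{thm:linear}
Assume $\bar\beta<\infty$, and let $g$ have an envelope $h$ with $\Lambda(h)<\infty$. There is a number $\nu(g)$ such that $\E G_n(g)=n\nu(g)+o(\sqrt n)$ and
\[
\E\big(G_n(g)-n\nu(g)\big)^2\leq C\,n\,\Lambda(h)\qquad\text{for all }n\geq1,
\]
where $C$ depends only on $\bar\beta$. Moreover, $(G_n(g)-n\nu(g))/\sqrt n$ converges to a centered Gaussian variable, in law and with its second moment.
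\end{theorem}

For bounded $g$, the only hypothesis is $\bar\beta<\infty$. For independent variables, it is $\E h(S_0)^2<\infty$. The proof is in Section~\ref{sec:ph}.

The weight $w$ has envelope $2^p|x|^p$, so the relevant condition for signatures is
\begin{equation}\label{eq:H}
\sum_{k\geq0}\int_0^{\beta(k)}Q_{S_0}(u)^{2p}\,du<\infty .\tag{H}
\end{equation}
If the support of $S_0$ has diameter at most $\epsilon$, then $\nf=0$. We exclude this case from now on. Then~\eqref{eq:H} implies $\bar\beta<\infty$, and also $\nu(w)>0$. To see the latter, choose $b,d$ with $d-b>\epsilon$, $P(S_0\leq b)>0$ and $P(S_0\geq d)>0$. By mixing and the ergodic theorem, the path crosses $[b,d]$ upwards at a positive rate. The diagram has at least as many points in $(-\infty,b]\times[d,\infty)$ as there are such crossings. We can therefore define the \emph{limit signature}
\[
F_\infty(t)=\nu(w\kappa(t))/\nu(w),\qquad t\in\T .
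\]

\section{Statistical inference from a single time series}\label{sec:inference}

\subsection{Time series model}
Our results only use the stationarity of $S$ and its coefficients $\beta$. In model~\eqref{eq:model}, suppose that the fractional parts of the $\gamma_n$ form a stationary sequence, with coefficients $\beta_\gamma$, and that $W$ is stationary and independent of $\gamma$. Then $\beta\leq\beta_\gamma+\beta_W$ and $Q_{S_0}\leq Q_{W_0}+\|\phi\|_\infty$.

For the independent and the Markov velocity models of~\cite{rmc}, in their stationary versions, $\beta_\gamma$ decays exponentially~\cite[Proposition E.1]{rmc}. The usual computations with quantiles~\cite{dmr94} then give~\eqref{eq:H} in each of the following cases:
\begin{itemize}
\item $W_0$ is bounded and $\sum_k\beta_W(k)<\infty$;
\item $\E|W_0|^s<\infty$ for some $s>2p$, and $\sum_k k^{2p/(s-2p)}\beta_W(k)<\infty$;
\item $\E|W_0|^{2p}\log_+|W_0|<\infty$, and $\beta_W$ decays exponentially.
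\end{itemize}

\subsection{Estimation of signatures}
For $1\leq M\leq N$, let $N'=N-M+1$ and $X_n=(S_n,\dots,S_{n+M-1})$. The windowed signature and its estimator are
\[
F_M=\E\,\nf(X_1),\qquad \hat F_M=\frac1{N'}\sum_{n=1}^{N'}\nf(X_n).
\]
The moving block bootstrap draws $\lfloor N/L\rfloor$ blocks of $L$ consecutive windows, independently and uniformly among the $N'-L+1$ available blocks. We write $\hat F_M^*$ for the average of $\nf$ over the windows drawn. The symbol $\Rightarrow$ denotes convergence in law in $(C(\T),\|\cdot\|_\infty)$ as $N\to\infty$.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a kernel.
\begin{enumerate}
\item[(i)] If $\bar\beta<\infty$ and $M$ is fixed, then $\sqrt N(\hat F_M-F_M)\Rightarrow\G_M$, a centered Gaussian process.
\item[(ii)] Under~\eqref{eq:H}, we have $\|F_M-F_\infty\|_\infty=o(M^{-1/2})$, and there is a centered Gaussian process $\G$ with the following property. If $M\to\infty$ and $M/N\to\lambda\in[0,1]$, then
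\[
\sqrt N(\hat F_M-F_M)\Rightarrow\frac{\sqrt{1-4\lambda_*/3}}{1-\lambda_*}\;\G,\qquad\lambda_*=\min(\lambda,1-\lambda).
\]
In particular, for the whole signal,
\[
\sqrt N\big(\nf(S_1,\dots,S_N)-F_\infty\big)\Rightarrow\G .
\]
\item[(iii)] Let $L\to\infty$ with $L=o(N)$. In case (i), the conditional law of $\sqrt N(\hat F^*_M-\hat F_M)$ given the data converges weakly, in probability, to that of $\G_M$. In case (ii), if $M=o(L)$, it converges in the same sense to that of $\G$.
\end{enumerate}
\end{theorem}

The covariance of $\G$ is $\lim_n n^{-1}\Cov(G_n(g_s),G_n(g_t))$, where $g_t=w(\kappa(t)-F_\infty(t))/\nu(w)$.

\begin{proof}[Outline of the proof]
We write $G_n(g)$ as a sum of stationary scores, up to an error carried by the records of the path. A variance inequality then allows us to replace the scores by bounded functions of finitely many neighbouring values. To do so uniformly in $t$, we lift that inequality to $L^r$ spaces and use a Sobolev embedding. The ratio $\nf$ is linearized, and the remainders of distant windows are nearly independent. Appendix~\ref{app:main} contains the full argument.
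\end{proof}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $1=b_0\geq b_1\geq\cdots$ tend to $0$, and let $Q\geq0$ be nonincreasing on $(0,1)$ with $\int_0^1Q^p<\infty$. Assume that
\[
\sum_{k\geq0}\int_0^{b_k}(1+Q)^{2p}=\infty .
\]
There are a signal~\eqref{eq:model}, with constant $\phi$ and centered stationary noise, and a kernel which is Lipschitz in $(x,t)$, with the following properties. We have $\beta(k)\leq b_k$ for $k\geq2$ and $Q_{S_0}\leq Q+\epsilon+3$. For any deterministic functions $c_N$,
\[
\sqrt N\,\|\nf(S_1,\dots,S_N)-c_N\|_\infty\to\infty\quad\text{in probability}.
\]
If $\sum_kb_k=\infty$ and $Q=0$, the same holds with $\hat F_2$ in place of $\nf(S_1,\dots,S_N)$.
\end{theorem}

The construction is given in Appendix~\ref{app:sharp}.

\subsection{Discussion}
Parts (i) and (iii) of Theorem~\ref{thm:main} contain the theorem of~\cite{rmc}. Part (i) alone could also be deduced from~\cite{dmr95}. The substance lies in (ii), where the number of points in each diagram diverges.

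The variance factor in (ii) equals $1$ for $\lambda\in\{0,1\}$, and rises to $4/3$ at $\lambda=1/2$. Hence the whole signal is asymptotically as precise as any growing window, and its bias is negligible. If $\G\neq0$, a confidence band for $F_\infty$ is obtained by centering at $\nf(S_1,\dots,S_N)$ and taking the width from (iii).

Some questions remain. Our couplings require $\beta$-mixing. We do not know whether strong mixing suffices. As $\rho$- and $\beta$-mixing are not comparable, Theorem~\ref{thm:linear} does not contain the central limit theorem of~\cite{thomas}. Finally, \eqref{eq:H} is optimal as a condition on $S$, and the logarithm in the third case above is needed in the class of exponentially mixing noises. For independent noise it may be superfluous, but we do not prove this.

\section{Persistent homology of a time series}\label{sec:ph}
In this section $\bar\beta<\infty$ and $\Lambda(h)<\infty$. We write $h_i=h(S_i)$.

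\subsection{Scores and records}
To break ties, let $(V_i)$ be independent uniform variables, independent of $S$, and order the pairs $Z_i=(S_i,V_i)$ lexicographically. The sequence $Z$ has the same coefficients $\beta$ as $S$. Let $\tau_i^-<i<\tau_i^+$ be the nearest sites $j$ with $Z_j<Z_i$. They exist almost surely by Lemma~\ref{lem:range}. Put
\[
A_i^-=\max_{\tau_i^-<j\leq i}S_j,\qquad A_i^+=\max_{i\leq j<\tau_i^+}S_j,\qquad R_i=\max(i-\tau_i^-,\tau_i^+-i).
\]
A \emph{score} with envelope $h$ is a sequence $\xi_i=f(S_i,A_i^-,A_i^+)$, where $f$ is Borel and $|f(x,\cdot,\cdot)|\leq h(x)$. Reversing the order gives \emph{upper scores}, built from the minima $A_i'^{\pm}$ up to the nearest higher sites. They are scores of $-S$, so all that we prove for scores applies to them.

A site $i\in I$ is a \emph{record} of $I$ if $Z_i$ is the smallest or the largest value of $Z$ on $I\cap(-\infty,i]$ or on $I\cap[i,\infty)$. Let $\Rec(I)$ be the sum of $h_i$ over the records of $I$. The next lemma controls the effect of a cut. The pairing that it uses is known in fatigue analysis as rainflow counting~\cite{rychlik}.

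\begin{lemma}[Cutting]\label{lem:cut}
Let $g$ have envelope $h$. There are a score $\xi$ and an upper score $\xi'$, with envelope $h$, such that for every interval $I$,
\[
\Big|G_I(g)-\sum_{i\in I}(\xi_i+\xi_i')\Big|\leq5\,\Rec(I).
\]
If $I$ is partitioned into intervals $I_j$, then $\Rec(I)\leq\sum_j\Rec(I_j)$ and $|G_I(g)-\sum_jG_{I_j}(g)|\leq10\sum_j\Rec(I_j)$.
\end{lemma}
\begin{proof}
Let $g_1=g1_{\{h(b)\geq h(d)\}}$ and $g_2=g-g_1$, so that $|g_1|\leq h(b)$ and $|g_2|\leq h(d)$. Add the sites of $I$ in increasing order of $Z$. Charge $g_1$ to the site at which a class is born, and $g_2$ to the site at which it dies. A site creates at most one class and kills at most two, so its charge is at most $3h_i$ in absolute value.

If $i$ is not a record, its nearest lower and higher sites on both sides lie in $I$. By the elder rule, the class born at $i$ dies at $\min(A_i^-,A_i^+)$, and the class killed at $i$ was born at $\max(A_i'^-,A_i'^+)$. When there is no such class, these formulas give a point of the diagonal. So the charge of $i$ is $\xi_i+\xi_i'$, where
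\[
\xi_i=g_1\big(S_i,\min(A_i^-,A_i^+)\big),\qquad\xi_i'=g_2\big(\max(A_i'^-,A_i'^+),S_i\big).
\]
This gives the first bound. The others follow, since a record of $I$ is a record of the $I_j$ which contains it.
\end{proof}

\begin{lemma}\label{lem:rec}
We have $\E\,\Rec([1,n])^2\leq Cn\Lambda(h)$, and $\E\,\Rec([1,n])^2=o(n)$.
\end{lemma}

\subsection{Variance and maximal inequalities}
\begin{proposition}\label{prop:var}
A score with envelope $h$ satisfies $\Var(\sum_{i=1}^n\xi_i)\leq Cn\Lambda(h)$. Moreover,
\[
\lim_{s\to\infty}\ \sup_n\ \frac1n\Var\Big(\sum_{i=1}^n\xi_i1_{\{R_i>s\}}\Big)=0 .
\]
\end{proposition}

Lemma~\ref{lem:rec} and Proposition~\ref{prop:var} are proved in Appendices~\ref{app:rec} and~\ref{app:var}, with $C$ depending only on $\bar\beta$. We also need the bounded case of a classical result.

\begin{theorem}[{\cite[Theorem 1]{dmr94}}]\label{thm:ip}
Let $\Sigma_n$ be the partial sums of a stationary, centered and bounded real sequence with summable $\beta$-mixing coefficients. Then $\E\Sigma_n^2/n$ tends to some $\sigma^2\geq0$, and $(\Sigma_{\lfloor nt\rfloor}/\sqrt n)_{t\in[0,1]}$ converges in law to $\sigma$ times a Brownian motion. In particular, $\Sigma_n^2/n$ is uniformly integrable.
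\end{theorem}

We call a sequence $(\zeta_i)$ \emph{elementary} if it is centered, bounded and finite-dimensional, and if $\zeta_i$ is a fixed function of $Z_{i-s},\dots,Z_{i+s}$ for some $s$. Theorem~\ref{thm:ip} applies to every linear form in such a sequence.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\nu(g)=\E(\xi_0+\xi_0')$. The first two claims follow from Lemmas~\ref{lem:cut} and~\ref{lem:rec} and Proposition~\ref{prop:var}. Next, write
\[
\xi_i=\xi_i1_{\{h_i>A\}}+\xi_i1_{\{h_i\leq A\}}1_{\{R_i>s\}}+\xi_i1_{\{h_i\leq A\}}1_{\{R_i\leq s\}} .
\]
The first term is a score with envelope $h1_{\{h>A\}}$, and $\Lambda(h1_{\{h>A\}})\to0$ as $A\to\infty$. Proposition~\ref{prop:var} controls the second term for large $s$. The third is elementary after centering. We treat $\xi'$ in the same way. Thus, for each $\delta>0$, there is an elementary $\zeta$ with
\begin{equation}\label{eq:approx}
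\limsup_n\ n^{-1/2}\Big\|G_n(g)-n\nu(g)-\sum_{i=1}^n\zeta_i\Big\|_2\leq\delta .
\end{equation}
By Theorem~\ref{thm:ip}, the normalized sums of $\zeta$ converge to a Gaussian law in the Wasserstein distance $W_2$. By~\eqref{eq:approx}, these laws form a Cauchy family as $\delta\to0$. Their limit is Gaussian, and it is the $W_2$-limit of $(G_n(g)-n\nu(g))/\sqrt n$.
\end{proof}

The following inequality, proved in Appendix~\ref{app:max}, provides uniformity in $t$.

\begin{proposition}\label{prop:max}
Let $r>4$ and let $\mu$ be a Borel probability measure on a Polish space. Let $g(x,z)$ be jointly Borel, and assume that each $g(\cdot,z)$ vanishes on the diagonal and has envelope $h$. Then, with $C$ depending only on $r$ and $\bar\beta$,
\[
\E\max_{I\subset[1,n]}\big\|G_I(g)-|I|\nu(g)\big\|_{L^r(\mu)}^2\leq Cn\Lambda(h).
\]
\end{proposition}

\appendix

\section{Couplings and records}\label{app:rec}
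In Appendices~\ref{app:rec}--\ref{app:max}, we write $\Lambda=\Lambda(h)$ and $Q=Q_{h_0}$, with $Q=0$ on $[1,\infty)$. The constants $C$ depend only on $\bar\beta$, and on $r$ in Appendix~\ref{app:max}. The functions
\[
\Psi(x)=\int_0^xQ,\qquad\Phi(x)=\int_0^xQ^2
\]
are concave and vanish at $0$, and $\Lambda=\sum_k\Phi(\beta(k))$. If $h',h''$ have the law of $h_0$ and $P(E)\leq x$, then
\begin{equation}\label{eq:rearr}
\E[h'1_E]\leq\Psi(x),\qquad\E[h'h''1_E]\leq\Phi(x),\qquad\E[h'1_E]\,\E h_0\leq\Phi(x).
\end{equation}

We use the coupling lemma of~\cite{berbee}. Suppose that $X$ and $Y$ take values in Polish spaces, and that their joint law is within $x$ of the product law in total variation. Then, on an extended space, there is a copy $Y^*$ of $Y$ which is independent of $X$ and satisfies $P(Y\neq Y^*)\leq x$. We may take $x=\beta(k)$ if $X$ and $Y$ depend on two half-lines at distance $k$. By the triangle inequality, we may take $x=3\beta(k)$ if $Y$ depends on an interval and $X$ on sites at distance at least $k$ from it, on both sides.

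For integers $m\geq1$ and real $x\geq0$, define the nonincreasing functions
\[
\theta(m)=\sum_{i\geq0}\beta(2^im),\qquad v(x)=\inf_{m\geq1}\Big(\frac mx+\theta(m)\Big),\qquad\omega(x)=\Psi(v(x)),
\]
and $a(x)=\omega(x)^2+\Phi(\beta(\lfloor x\rfloor))$. Note that $v(x/2)\leq2v(x)$. Since $\beta(k)\leq\bar\beta/k$, we have $\theta(m)\leq2\bar\beta/m$ and $v(x)\leq Cx^{-1/2}$ for $x\geq1$.

Put $h_i^{>x}=h_i1_{\{R_i>x\}}$. This variable depends only on the sites within distance $x$ of $i$. A site $j$ is \emph{outside the range} of an interval $J$ if $Z_j<\min_JZ$ or $Z_j>\max_JZ$.

\begin{lemma}\label{lem:range}
Let $I,J$ be disjoint intervals with $|I|=s$. The probability that a site of $I$ is outside the range of $J$ is at most $C(s/|J|+\theta(s))$. Consequently, $P(R_0>x)\leq Cv(x)$ and $\E h_0^{>x}\leq C\omega(x)$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to bound $P(\min_IZ<\min_JZ)$, and we may assume $|J|\geq4s$. On a finite set, the order of $Z$ is that of $S_i+\delta V_i$ for small $\delta$. So we may also assume that the $Z_i$ are real with a continuous law.

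Keep the $k=\lfloor|J|/2s\rfloor$ consecutive blocks of length $s$ in $J$ which are farthest from $I$. Apply to their minima the distribution function of $\min_IZ$. This gives uniform variables $U_1,\dots,U_k$. After decoupling $I$ from these blocks, the probability is at most $\beta(s)+\E\min_jU_j$. Using every $l$-th block and decoupling one block at a time, we get
\[
P(\min_jU_j>u)\leq(1-u)^{\lfloor k/l\rfloor}+\beta((l-1)s)/u .
\]
For $4^i\leq ku<4^{i+1}$, take $l=2^{i+1}$. The bound becomes $\exp(1-2^{i-1})+\beta(2^is)/u$. Integrating in $u$ gives $\E\min_jU_j\leq C(1/k+\theta(s))$.

If $R_0>x\geq1$, then $0$ is outside the range of $[1,\lfloor x\rfloor]$ or of $[-\lfloor x\rfloor,-1]$. Include $0$ in an interval of length $m$ on the opposite side, and optimize over $m$. For $x<1$ we have $v(x)\geq1$. The last claim follows from~\eqref{eq:rearr}.
\end{proof}

\begin{lemma}\label{lem:hardy}
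We have $\int_0^\infty a(x)\,dx\leq C\Lambda$, and $\E[h_0^{>x}h_k^{>x}]\leq Ca(x)$ whenever $k\geq3x$.
\end{lemma}
\begin{proof}
Let $m(u)=\min\{m\geq1:\theta(m)\leq u/2\}$. If $v(x)>u$, then $x<2m(u)/u$. Since $Q(u)\leq\Psi(u)/u$,
\[
\int_0^\infty\omega^2=2\int_0^1Q(u)\Psi(u)\,\big|\{x:v(x)>u\}\big|\,du\leq4\int_0^1\Big(\frac{\Psi(u)}u\Big)^2m(u)\,du\leq16\int_0^1Q^2m .
\]
The last step is Hardy's inequality, which remains valid with the nonincreasing weight $m$. By subadditivity of $\Phi$,
\[
\int_0^1Q^2m=\Phi(1)+\sum_{m\geq1}\Phi(2\theta(m))\leq\Phi(1)+2\sum_{i\geq0}2^{-i}\sum_{k\geq1}\Phi(\beta(k))\leq4\Lambda .
\]
For the second claim, the two variables depend on sites at distance at least $\lfloor x\rfloor$. Decouple them, and use~\eqref{eq:rearr} and Lemma~\ref{lem:range}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
The four kinds of records are symmetric. The low records seen from the left contribute at most $\sum_{i\leq n}h_i^{>i-1}$. In the second moment of this sum, Lemma~\ref{lem:hardy} bounds the term $i<j$ by $Ca(i-1)+Ca((j-i)/3)$. The diagonal terms are at most $\Lambda$. This gives the first claim.

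The pairs with $\min(i,j-i)\geq k$ contribute at most $Cn\int_{k/3-1}^\infty a$. For each $j$, there are at most $2k$ other indices $i\leq j$, and each term is at most $\|h_0\|_2\|h_j^{>j-1}\|_2$. This tends to $0$ as $j\to\infty$. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:var}}\label{app:var}
To treat both claims together, let $\xi_i=f(S_i,A_i^-,A_i^+)1_{\{R_i>s_0\}}$ with $s_0\geq0$. We set $f=0$ at infinite arguments. The variable $\xi_i^{\leq s}=\xi_i1_{\{R_i\leq s\}}$ depends only on the sites of $[i-s,i+s]$.

Fix a power of two $\ell\geq2\bar\beta$ and an interval $K\subset[8\ell,16\ell)$. We will show that, uniformly in $s_0$,
\begin{equation}\label{eq:goal}
\Big|\sum_{k\in K}\Cov(\xi_0,\xi_k)\Big|\leq c_\ell:=C\big(\ell a(\ell)+\ell\bar\omega(\ell)^2+\Lambda\ell^{-1/8}\log\ell\big),
\end{equation}
where
\[
\bar\omega(x)=\sum_{i\in\Z}\min(1,2^i)\,\omega(2^ix).
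\]
The function $\bar\omega$ is nonincreasing, and $\|\bar\omega\|_{L^2}\leq\sum_i\min(1,2^i)2^{-i/2}\|\omega\|_{L^2}$. So Lemma~\ref{lem:hardy} gives $\sum_\ell c_\ell\leq C\Lambda$, where the sum is over powers of two. For any such $\ell_1\geq2\bar\beta$, \eqref{eq:goal} then implies
\[
\frac1n\Var\Big(\sum_{i=1}^n\xi_i\Big)\leq16\ell_1\E\xi_0^2+2\sum_{\ell\geq\ell_1}c_\ell .
\]
Both claims follow, since $\E\xi_0^2\leq\Lambda$ and $\E\xi_0^2\to0$ as $s_0\to\infty$.

The proof of~\eqref{eq:goal} rests on the following observation. Scan the sites from left to right, stop at the first one below a given level, and note the largest value of $S$ met before stopping. Suppose that the scan starts no later than an interval $J$, and that $I$ lies to the right of $J$. \emph{If no site of $I$ is outside the range of $J$, then skipping $I$ does not change the result.} Indeed, a scan which has passed $J$ can neither stop in $I$ nor find a new maximum there.

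\paragraph{Step 1: a bound with a logarithmic loss.}
Let $\Xi=\sum_{k\in K}(\xi_k^{\leq\ell}-\E\xi_k^{\leq\ell})$. We claim that
\begin{equation}\label{eq:crude}
\|\Xi\|_2\leq C\sqrt{\ell\Lambda}\,\log\ell .
\end{equation}
Consider $\delta_i=\xi_i^{\leq2s}-\xi_i^{\leq s}$, which satisfies $|\delta_i|\leq h_i^{>s}$. For $k\leq6s$, Lemma~\ref{lem:hardy} gives $|\Cov(\delta_0,\delta_k)|\leq Ca(k/6)$. For $k>6s$, decoupling gives $|\Cov(\delta_0,\delta_k)|\leq2\Phi(\beta(\lfloor k/3\rfloor))$. So $\sum_{k\in K}\delta_k$ has variance at most $C\ell\Lambda$. The same holds for $\xi^{\leq1}$ by decoupling. Summing over $s=1,2,4,\dots,\ell/2$ proves~\eqref{eq:crude}.

\paragraph{Step 2: a scan is almost uncorrelated with a distant score.}
Let $\psi$ be a Borel function, bounded by $1$, of the result of a scan with a deterministic level and a deterministic starting site at most $4\ell+1$. We claim that, for $k\in K$,
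\begin{equation}\label{eq:scan}
|\Cov(\psi,\xi_k^{\leq\ell})|\leq C\bar\omega(\ell).
\end{equation}
Let $m$ be the smallest power of two with $\theta(m)\leq m/\ell$. Then $m\leq\ell$, and
\begin{equation}\label{eq:m}
m/\ell\leq2v(\ell),\qquad\beta(2^im)\leq v(2^i\ell)\quad\text{for }i\geq0 .
\end{equation}
For the first inequality, any $m'<m/2$ has $\theta(m')>m/2\ell$. For the second, any $m'\leq2^im$ has $\theta(m')\geq\beta(2^im)$, while any $m'>2^im$ has $m'/(2^i\ell)>m/\ell\geq\beta(2^im)$.

Below, $s$ runs over the powers of two in $[m,\ell]$. Write $\xi_k^{\leq\ell}=\sum_s\chi_s$, where $\chi_m=\xi_k^{\leq m}$ and $\chi_s=\xi_k1_{\{s/2<R_k\leq s\}}$ for $s>m$. Let $O_j$ be the event that a site of $[k-j,k+j]$ is outside the range of $J=(4\ell,5\ell]$. By Lemma~\ref{lem:range} and the choice of $m$, we have $P(O_{2s})\leq Cs/\ell$.

Let $\psi_s$ be computed like $\psi$, but skipping $[k-2s,k+2s]$. Then $\psi_s=\psi$ outside $O_{2s}$. Moreover, $\psi_s$ and $\chi_s$ depend on sites at distance more than $s$. Hence
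\begin{equation}\label{eq:three}
|\Cov(\psi,\chi_s)|\leq2\Psi(3\beta(s))+2P(O_{2s})\,\E|\chi_s|+2\E\big[|\chi_s|1_{O_{2s}}\big].
\end{equation}
By~\eqref{eq:m}, the first terms add up to at most $C\sum_{i\geq0}\omega(2^i\ell)$. The second term is at most $C\omega(s)s/\ell$ for $s>m$. For $s=m$, it is at most $C\Psi(1)m/\ell\leq C\Psi(m/\ell)\leq C\omega(\ell)$.

For the third terms, let $O_s'$ be the event that some $j$ with $s<|j-k|\leq2s$ is outside the range of $J$. At most one $\chi_s$ is nonzero. By considering the smallest $s$ for which $O_{2s}$ occurs, we obtain
\[
\sum_s|\chi_s|1_{O_{2s}}\leq h_k1_{O_{2m}}+\sum_{s>m}h_k^{>s/2}\,1_{O_s'} .
\]
The first summand has mean at most $\Psi(Cm/\ell)\leq C\omega(\ell)$. The two factors of each other summand depend on sites at distance more than $s/2$. So its mean is at most $C\omega(s)s/\ell+\Psi(3\beta(s/2))$. Summing~\eqref{eq:three} over $s$ and using~\eqref{eq:m} again gives~\eqref{eq:scan}.

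\paragraph{Step 3: the long-range part of a score.}
Let $\eta_i=\xi_i1_{\{R_i>\ell\}}$. We claim that $|\E[\eta_0\Xi]|\leq c_\ell$. If $s_0\geq\ell$, then $\Xi=0$, so assume $s_0<\ell$. Write $H=h_0^{>\ell}$, so that $|\eta_0|\leq H$. By~\eqref{eq:rearr}, any event $E$ satisfies
\begin{equation}\label{eq:fail}
\E[H|\Xi|1_E]\leq16\ell\,\Phi(P(E)).
\end{equation}

Let $q=\lceil\ell^{3/4}\rceil$. Let $\eta'$ be computed like $\eta_0$, but skipping $I=(3\ell,3\ell+q]$ in the scan which defines $A_0^+$. Then $\eta'=\eta_0$ outside the event $O$ that a site of $I$ is outside the range of $(2\ell,3\ell]$. Lemma~\ref{lem:range} gives $P(O)\leq C\ell^{-1/4}$. We decouple $H$ from the sites beyond $2\ell$, and bound the error by~\eqref{eq:fail}. Since $\E H\leq C\omega(\ell)\leq C\sqrt{\Lambda/\ell}$, we get from~\eqref{eq:crude}
\begin{equation}\label{eq:skip}
\E|(\eta_0-\eta')\Xi|\leq2\,\E H\,\|\Xi\|_2P(O)^{1/2}+C\ell\,\Phi(\beta(\ell))\leq c_\ell .
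\end{equation}

Now let $X=(Z_j)_{j\leq3\ell}$ and $Y=(Z_j)_{j>3\ell+q}$. We have $\Xi=\Xi(Y)$ and $\eta'=H\psi_X(Y)$, where, for each fixed $X$, the function $\psi_X$ is as in Step 2. Let $Y^*$ be a copy of $Y$ independent of $X$, such that $E=\{Y\neq Y^*\}$ has probability at most $\beta(q)$. Conditioning on $X$ and applying~\eqref{eq:scan} gives
\begin{equation}\label{eq:indep}
\big|\E[H\psi_X(Y^*)\Xi(Y^*)]\big|\leq C\ell\,\omega(\ell)\bar\omega(\ell)\leq c_\ell .
\end{equation}

The error made in replacing $Y$ by $Y^*$ is at most $\E[H(|\Xi(Y)|+|\Xi(Y^*)|)1_E]$. By Cauchy--Schwarz and independence, the part with $Y^*$ is at most $\|H\|_2\|\Xi\|_2\beta(q)^{1/2}$. For the other part, first replace $\Xi(Y)$ by a copy independent of $H$. By~\eqref{eq:fail}, this costs $16\ell\,\Phi(\beta(\ell))$, and the same bound then applies. Concavity gives $x\Phi(y)\leq\max(x,y)\Phi(x)$, and we have $q\,\Phi(\beta(q))\leq\Lambda$. Therefore
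\[
\|H\|_2^2\,\beta(q)\leq C\Phi(v(\ell))\beta(q)\leq C\ell^{-1/2}\Lambda/q\leq C\Lambda\ell^{-5/4}.
\]
Together with~\eqref{eq:crude}, this bounds the error by $c_\ell$. The claim follows from~\eqref{eq:skip} and~\eqref{eq:indep}, after enlarging the constant in $c_\ell$.

\paragraph{Step 4: conclusion.}
Expand $\Cov(\xi_0,\xi_k)$ using $\xi=\xi^{\leq\ell}+\eta$. For $k\in K$, decoupling and Lemma~\ref{lem:hardy} give
\[
|\Cov(\xi_0^{\leq\ell},\xi_k^{\leq\ell})|+|\Cov(\eta_0,\eta_k)|\leq Ca(\ell).
\]
Step 3 bounds $\sum_{k\in K}\Cov(\eta_0,\xi_k^{\leq\ell})$. Applied to the time-reversed sequence, it also bounds $\sum_{k\in K}\Cov(\xi_0^{\leq\ell},\eta_k)=\sum_{k\in K}\Cov(\eta_0,\xi_{-k}^{\leq\ell})$. This proves~\eqref{eq:goal}. \qed

\section{Proof of Proposition~\ref{prop:max}}\label{app:max}
We adapt the stopping argument of~\cite{hoff}, which was used for mixing sums in~\cite{peligrad}. The choice of the block length follows the quantile method of~\cite{rio}.

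We may assume $\Lambda>0$. Replace $h$ by $h+\E h_0$, which multiplies $\Lambda$ by at most $C$. Write $\|\cdot\|$ for the norm of $L^r(\mu)$, and set
\[
X_I=G_I(g)-|I|\nu(g),\qquad H(I)=\max_{J\subset I}\big(\|X_J\|+\Rec(J)\big),\qquad T_n(x)=P(H([1,n])>x),
\]
where $J$ runs over intervals. The variable $H(I)$ depends only on the sites of $I$. It increases with $I$, and $H(I)\leq C_1\sum_{i\in I}h_i$ for an absolute constant $C_1$. By Lemma~\ref{lem:cut}, if $I$ is cut into three intervals, then $H(I)\leq33\max_jH(I_j)$.

\paragraph{Step 1: a tail inequality.}
Fix an integer $q\geq1$, and let $j$ be the first index with $H([1,\min(jq,n)])>x$. If $H([1,n])>33x$, then $H$ exceeds $x$ on $((j-1)q,(j+1)q]$ or on $((j+1)q,n]$. Summing over $j$ gives
\begin{equation}\label{eq:hj}
T_n(33x)\leq T_n(x)^2+\lceil n/q\rceil\big(\beta(q)+T_{2q}(x)\big).
\end{equation}
Let $\beta^{-1}(u)=\#\{k\geq0:\beta(k)>u\}$, so that $\Lambda=\int_0^1\beta^{-1}Q^2$. For $y>0$, define
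\[
u=\inf\{u'\in(0,1]:\beta^{-1}(u')Q(u')\leq y\},\qquad e(y)=\Psi(u).
\]
The function $e$ is nonincreasing and $\int_0^\infty e=\Lambda$, so $e(y)\leq\Lambda/y$.

Take $x=3C_1y$ and $q=\lfloor y/Q(u)\rfloor$, possibly infinite. Since $\E(h_0-Q(u))_+\leq e(y)$, Markov's inequality gives $T_k(x)\leq k\,e(y)/y$ for all $k\leq2q$. If $n>2q$, then $q\geq\beta^{-1}(u)\geq1$ by right continuity. Hence $\beta(q)/q\leq2uQ(u)/y\leq2e(y)/y$, and we can use~\eqref{eq:hj}. In both cases,
\begin{equation}\label{eq:hj2}
T_n(33x)\leq T_n(x)^2+Cn\,e(x/3C_1)/x .
\end{equation}

Let $\delta=33^{-4}$ and $m_n=\inf\{x\geq0:T_n(x)\leq\delta\}$. For $x\geq m_n$, we have $T_n(x)^2\leq\delta T_n(x)$. Iterating~\eqref{eq:hj2}, and integrating it against $x\,dx$, give respectively
\begin{equation}\label{eq:tail}
T_n(x)\leq C\Big(\frac{m_n^4}{x^4}+\frac{n\Lambda}{x^2}\Big),\qquad\E H([1,n])^2\leq C(m_n^2+n\Lambda).
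\end{equation}
For the second bound, we used that $\E H([1,n])^2$ is finite. It remains to prove $m_n\leq C\sqrt{n\Lambda}$.

\paragraph{Step 2: a recursion on the quantiles.}
Cut $[1,Kn]$ into blocks $I_1,\dots,I_K$ of length $n$, and assume $K\beta(n)\leq\delta/4$. In this step, $C$ does not depend on $K$. Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:blocks}
H([1,Kn])\leq C\Big(\max_jH(I_j)+\sum_j\Rec(I_j)+\max_k\Big\|\sum_{j\leq k}X_{I_j}\Big\|\Big).
\end{equation}
Let $y=A(K^{1/4}m_n+\sqrt{Kn\Lambda})$. If the constant $A$ is large enough, then~\eqref{eq:tail} and $r>4$ give, for $H=H(I_1)$,
\[
K\,T_n(y)\leq\delta/4,\qquad K\,\E[H1_{\{H>y\}}]\leq Cy,\qquad K\,\E[H^r1_{\{H\leq y\}}]\leq Cy^r .
\]
Put $X_j'=X_{I_j}1_{\{H(I_j)\leq y\}}$. Outside an event of probability $\delta/4$, we have $H(I_j)\leq y$ and $X'_j=X_{I_j}$ for all $j$. By Lemmas~\ref{lem:cut} and~\ref{lem:rec},
\[
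\sum_j\big(\E\,\Rec(I_j)+\|\E X_j'\|\big)\leq Cy+CK\sqrt{n\Lambda}.
\]
Outside a further event of probability $\delta/4$, the $X_j'$ with odd $j$ coincide with independent copies, and so do those with even $j$. For each of these two independent families, apply Doob's inequality and then Rosenthal's inequality at each point $z$. Theorem~\ref{thm:linear} gives $\E X_j'(z)^2\leq Cn\Lambda$, so
\[
\E\max_k\Big\|\sum_{j\leq k}(X_j'-\E X_j')\Big\|^r\leq C\big((Kn\Lambda)^{r/2}+K\,\E\|X_1'\|^r\big)\leq Cy^r .
\]
By~\eqref{eq:blocks} and Markov's inequality,
\[
m_{Kn}\leq CK^{1/4}m_n+CK\sqrt{n\Lambda}.
\]
Fix $K$ with $CK^{1/4}\leq\sqrt K/2$, and let $n_0=\lceil4K\bar\beta/\delta\rceil$. The recursion applies for $n\geq n_0$, and $m_{n_0}\leq C\sqrt\Lambda$ by Markov's inequality. Hence $m_n\leq C\sqrt{n\Lambda}$ along $n=K^in_0$. By monotonicity, this holds for all $n$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
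Let $\sigma=\alpha/2$ and $r>\max(4,2\dim\T/\sigma)$. Let $\B$ be the fractional Sobolev space with norm
\[
\|f\|^r=\int_\T|f(t)|^r\,dt+\iint_{\T^2}\Big(\frac{|f(s)-f(t)|}{|s-t|^\sigma}\Big)^r\,ds\,dt .
\]
It embeds continuously in $C(\T)$~\cite[Theorem 8.2]{dpv}. It is isometric to a closed subspace of an $L^r$ space over a finite measure, and the image of $f$ is bounded pointwise by $\|f\|_{C^\sigma}$. Bounded subsets of $C^\alpha$ are totally bounded in $C^\sigma$, hence in $\B$. The functions $\nf(S_I)$, $F_M$ and $F_\infty$ all lie in one such subset.

We write $\|Y\|_2=(\E\|Y\|^2)^{1/2}$, and we prove (i) and (ii) in the distance $W_2$ on $\B$. Constants may now depend on $\kappa$ and on the law of $S$. The following inequality is standard; see~\cite{dm} for much more general results.

\begin{lemma}\label{lem:smooth}
Let $(Y_j)$ be stationary and centered in $\B$, with $\|Y_j\|\leq c$ and mixing coefficients $\beta_Y$. Then
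\[
\E\Big\|\sum_{j=1}^nY_j\Big\|^2\leq Cn\Big(\E\|Y_1\|^2+c^2\sum_{i\geq1}\beta_Y(i)\Big).
\]
For independent variables, the bound $Cn\,\E\|Y_1\|^2$ holds without assuming boundedness.
\end{lemma}
\begin{proof}
The function $\varphi=\|\cdot\|^2$ on $L^r$ has a Lipschitz derivative. So the partial sums satisfy
\[
\varphi(\Sigma_j)-\varphi(\Sigma_{j-1})\leq\varphi'(\Sigma_{j-1})Y_j+C\|Y_j\|^2 .
\]
In the independent case, the first term has mean zero. In general, write $\varphi'(\Sigma_{j-1})=\sum_{i<j}(\varphi'(\Sigma_i)-\varphi'(\Sigma_{i-1}))$. The $i$-th difference has norm at most $Cc$ and depends on $Y_1,\dots,Y_i$. After decoupling, it contributes at most $Cc^2\beta_Y(j-i)$.
\end{proof}

\paragraph{Step 1: fixed windows.}
Approximate $\nf(X_n)$ within $\delta$ in $\B$ by a function of $X_n$ with finitely many values. By Lemma~\ref{lem:smooth}, this changes $\sqrt N(\hat F_M-F_M)$ by at most $C_M\delta$ in $\|\cdot\|_2$. The centered approximation is elementary. We conclude as in the proof of Theorem~\ref{thm:linear}, which proves (i).

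\paragraph{Step 2: linearization.}
Assume~\eqref{eq:H}, and let $g=w(\kappa-F_\infty)/\nu(w)$, so that $\nu(g)=0$. Approximate $\kappa$ within $\delta$ in $C^\sigma$ by a kernel with finitely many values. By Proposition~\ref{prop:max}, the centered sum $G_n(g)-n\nu(g)$ changes by at most $C\delta\sqrt n$ in $\|\cdot\|_2$. Now apply~\eqref{eq:approx} to each of the finitely many coordinates. For every $\delta>0$, we obtain an elementary sequence $\zeta$ in $\B$ with
\begin{equation}\label{eq:approxB}
\limsup_n\ n^{-1/2}\Big\|G_n(g)-\sum_{i=1}^n\zeta_i\Big\|_2\leq\delta .
\end{equation}
Let $\G^\delta$ be the Gaussian limit of the normalized sums of $\zeta$. As before, $\G^\delta$ converges in $W_2$ to a Gaussian element $\G$, which is the $W_2$-limit of $G_n(g)/\sqrt n$.

The identity $G_M(w)(\nf(X_1)-F_\infty)=\nu(w)G_M(g)$ holds even when $G_M(w)=0$. It shows that $\nf(X_1)\to F_\infty$ in probability, and that
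\[
\nf(X_1)-F_\infty=\frac{G_M(g)}M+\big(\nf(X_1)-F_\infty\big)\Big(1-\frac{G_M(w)}{M\nu(w)}\Big).
\]
In the last product, the first factor is bounded and tends to $0$ in probability. The square of $\sqrt M$ times the second factor is uniformly integrable, by Theorem~\ref{thm:linear}. So the product is $o(M^{-1/2})$ in $\|\cdot\|_2$. Taking expectations and using~\eqref{eq:approxB} for every $\delta$ gives $\|F_M-F_\infty\|=o(M^{-1/2})$. Therefore
\[
\nf(X_n)-F_M=\frac1M\sum_{i=n}^{n+M-1}\zeta_i+\Delta_n ,
\]
where $\Delta_n$ is centered, $\|\Delta_n\|\leq C_\delta$, and $\|\Delta_n\|_2\leq2\delta/\sqrt M$ for large $M$.

\paragraph{Step 3: growing windows.}
Split the indices $n\leq N'$ into residue classes modulo $2M$. For large $M$, the $i$-th mixing coefficient of $(\Delta_n)$ along a class is at most $\beta(\lceil iM/2\rceil)$. Since $\bar\beta<\infty$, the sum of these coefficients is $o(1/M)$. By Lemma~\ref{lem:smooth}, for large $N$,
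\[
\Big\|\frac1{N'}\sum_{n\leq N'}\Delta_n\Big\|_2\leq\frac{\min(N',2M)}{N'}\,C\delta\sqrt{\frac{\lceil N'/2M\rceil}M}\leq\frac{C\delta}{\sqrt N}.
\]
Let $\Sigma_k$ be the partial sums of $\zeta$, and let $m=\min(M,N')$. Then
\begin{equation}\label{eq:trap}
\frac1{N'M}\sum_{n=1}^{N'}\sum_{i=n}^{n+M-1}\zeta_i=\frac1{\max(M,N')}\cdot\frac1m\sum_{k=0}^{m-1}(\Sigma_{N-k}-\Sigma_k).
\end{equation}
Here $m/N\to\lambda_*$ and $\max(M,N')/N\to1-\lambda_*$. For a standard Brownian motion $B$, the variable $\int_0^1(B_{1-\lambda_*x}-B_{\lambda_*x})\,dx$ has variance $1-4\lambda_*/3$. By Theorem~\ref{thm:ip} and the Cram\'er--Wold device, $\sqrt N$ times~\eqref{eq:trap} converges in law to
\[
\frac{\sqrt{1-4\lambda_*/3}}{1-\lambda_*}\;\G^\delta .
\]
Its squared norm is uniformly integrable by convexity, so the convergence holds in $W_2$. Letting $\delta\to0$ proves (ii).

\paragraph{Step 4: the bootstrap.}
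We follow the Wasserstein argument of~\cite{bf}. Write $\G$ for the relevant limit, which is $\G_M$ in case (i). Let $Y_n=\nf(X_n)-F_M$ and $U_i=L^{-1/2}\sum_{n=i}^{i+L-1}Y_n$. By (i) or (ii), applied with sample size $L+M-1$, the law of $U_1$ tends to that of $\G$ in $W_2$.

Let $\hat P$ be the empirical law of $U_1,\dots,U_{N'-L+1}$. For bounded Borel $\varphi$, the variance of $\int\varphi\,d\hat P$ is $O((L+M+\bar\beta)/N)$, which tends to $0$. Apply this to a countable convergence-determining family and to truncations of $\|\cdot\|^2$. Since $\|U_1\|^2$ is uniformly integrable, we get $W_2(\hat P,\G)\to0$ in probability.

Couple each of the $\lfloor N/L\rfloor$ bootstrap draws optimally with a copy of $\G$, independently for different draws. By Lemma~\ref{lem:smooth}, the conditional law of $\sqrt{L\lfloor N/L\rfloor}\,(\hat F_M^*-\E^*\hat F_M^*)$ is within $CW_2(\hat P,\G)$ of that of $\G$. Here $\E^*$ is the expectation given the data.

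It remains to change the centering. Let $\Sigma_k$ now be the partial sums of $Y$. Parts (i) and (ii), applied along subsequences, give $\|\Sigma_k\|_2\leq C\sqrt k$ uniformly in $k$. The identity~\eqref{eq:trap}, with $(N',L)$ in place of $(N,M)$, reads
\[
\E^*\hat F_M^*-F_M=\frac1{N'-L+1}\cdot\frac1L\sum_{k=0}^{L-1}(\Sigma_{N'-k}-\Sigma_k).
\]
Since $\hat F_M-F_M=\Sigma_{N'}/N'$, we obtain $\|\E^*\hat F_M^*-\hat F_M\|_2\leq C(LN^{-3/2}+\sqrt L/N)=o(N^{-1/2})$. This proves (iii). \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
\paragraph{The signal.}
Let $\ell(u)=\#\{k\geq0:b_k>u\}$, so that $\int_0^1\ell\,(1+Q)^{2p}=\infty$. Take a Poisson process on $\Z\times(0,1)$, with intensity $du/(2\ell(u))$ over each site. A point $(i,u)$ has \emph{mark} $u$, \emph{covers} the sites of $[i,i+\ell(u))$, and carries an independent fair coin $\sigma\in\{0,1\}$. The marks of the points which cover a given site form a Poisson process of intensity $du/2$.

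A covered site $n$ is \emph{owned} by the covering point with the smallest mark. If this point has mark $u$ and coin $\sigma$, put
\[
d_n=H(u)+\sigma/2,\qquad H(u)=\lceil Q(u)+\epsilon\rceil+1 .
\]
Put $d_n=0$ at uncovered sites. With further independent fair coins $B_n$, let $e_n=B_n(1-B_{n-1})$ and $S_n=e_nd_n$. This is a signal~\eqref{eq:model}, with $\phi=\E S_0$ and $W_n=S_n-\E S_0$.

The owner of $0$ has a mark below $u$ with probability at most $u$, so $Q_{S_0}\leq Q+\epsilon+3$. The mean number of points which cover both $0$ and $k$ is at most $b_k/2$. For $k\geq2$, resampling these points makes $(S_n)_{n\geq k}$ independent of $(S_n)_{n\leq0}$. The resampling changes that sequence with probability at most $b_k$. Hence $\beta(k)\leq b_k$.

\paragraph{The signature.}
Let $\kappa_{(b,d)}(t)=\sin^2(\pi d)\chi(t)$, where $\chi$ is Lipschitz and $\chi(t_0)=1$. We evaluate at $t_0$, where we may assume $c=c_N(t_0)\in[0,1]$. The peaks of $S$ are isolated. So the diagram consists of the points $(0,d_n)$ with $e_n=1$ and $1<n<N$, together with $(0,\max_{n\leq N}S_n)$. Since $\int Q^p<\infty$, we have $\E G_N(w)=O(N)$. It is therefore enough to show that
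\[
Y_N=G_N\big(w(\kappa(t_0)-c)\big)=G_N(w)\big(\nf(S_1,\dots,S_N)(t_0)-c\big)
\]
satisfies $|Y_N|/\sqrt N\to\infty$ in probability.

Fix $\delta>0$. Consider the points $j$ with marks $u_j>\delta$ whose intervals lie in $(1,N)$, and condition on everything except their coins. Let $T_j$ be the number of sites $n$ with $e_n=1$ owned by $j$. Then $Y_N$ is the sum of an affine function of these coins and of the term from the maximum, which takes at most two values. The coefficient of the $j$-th coin is bounded in terms of $\delta$, and it equals
\[
T_j\big((1-c)\,w(0,H(u_j)+\tfrac12)+c\,w(0,H(u_j))\big)\geq T_j(1+Q(u_j))^p .
\]
For a point with mark $u$, the mean of $T_j$ is $\ell(u)e^{-u/2}/4\geq\ell(u)/8$. By the ergodic theorem and Mecke's formula, almost surely,
\[
\lim_N\frac1N\sum_jT_j^2(1+Q(u_j))^{2p}\geq v_\delta:=\frac1{128}\int_\delta^1\ell\,(1+Q)^{2p}.
\]
The Berry--Esseen theorem now gives $\limsup_NP(|Y_N|\leq A\sqrt N)\leq CA/\sqrt{v_\delta}$ for every $A$. As $v_\delta\to\infty$ when $\delta\to0$, the first claim follows.

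For windows of length $2$, the value of $\nf(X_n)(t_0)$ is the coin of the peak in $X_n$, or $0$ if there is none. So $(N-1)\hat F_2(t_0)$ is affine in the same coins, with coefficients $2T_j$. When $Q=0$, the same argument applies. \qed

\end{document}
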